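\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title[Multinomial Logistic Regression with Any Number of Classes]{Multinomial Logistic Regression with Any Number of Classes: Exact Asymptotics and Asymptotic Normality in High-Dimensions}
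\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exact asymptotic theory of multinomial logistic regression keeps the number $K$ of classes fixed while the sample size $n$ and the dimension $p$ diverge. We remove this restriction. When $n$ is comparable to the number $pK$ of coefficients and $\log K\le p^{o(1)}$, so that $K$ may be any power of $p$, we prove that the ridge-penalized cross-entropy minimizer is described by the unique solution of three matrix equations. The signal may have full rank. The solution gives the normal limit of null and non-null coefficients, on average over the coefficients, as well as the test loss and the limits of the observable matrices in the pivot of \citet{TB}. For bounded signals the results extend to the maximum-likelihood estimate (MLE) whenever it is bounded. One consequence is that many classes restore the classical theory. If $K\to\infty$ and the classes are balanced, the MLE exists for every finite positive limit of $pK/n$, and the classical confidence intervals are valid for all but a vanishing fraction of the coefficients.
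\end{abstract}
\maketitle

\section{Introduction}
A linear classifier trained with the cross-entropy loss has three size parameters: the number $n$ of observations, the number $p$ of features and the number $K$ of classes. The exact asymptotic theory of the last decade lets the first two diverge and freezes the third. In applications the third is often large. A linear layer on $p=2048$ features fitted to ImageNet has $K=1000$ and $n\approx1.3\cdot10^6$, hence more coefficients than observations. In the output layer of a language model, $K$ typically exceeds $p$. This paper treats the regime where $n$ is comparable to $pK$, for every $K$ between $2$ and $\exp(p^{o(1)})$.

\paragraph{The case of a fixed number of classes.}
For $K=2$ and Gaussian covariates, \citet{CS} found the range of $p/n$ in which the MLE exists. In that range the MLE is biased and more variable than the Fisher information predicts, by amounts given by three scalar equations \citep{SC,ZSC}. \citet{Bel} replaced these equations by observable quantities.

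For fixed $K\ge3$, \citet{TOS} analyzed least squares and class averaging. \citet{Lou} obtained matrix fixed-point equations for convex losses in Gaussian mixtures, assuming that the equations have a unique solution, and \citet{Cor} studied a teacher-student model. \citet{AMS} established such equations for Gaussian multi-index models, including the multinomial logistic model, and gave conditions for a unique solution. On the side of inference, \citet{TB} proved that for a null covariate $j$, and with $\Omega$ the precision matrix of the covariates, the MLE $\hat B$ satisfies
\begin{equation}\label{eq:TB}
\Omega_{jj}^{-1/2}(\hat R^{1/2})^\dagger\,\hat V\hat B^Te_j\ \xrightarrow{\ d\ }\ N\bigl(0,I_K-\one\one^T/K\bigr),
\end{equation}
where $\hat R$ and $\hat V$ are the observable matrices in \eqref{eq:obs} below. Among the questions they left open are inference for non-null covariates and the relation between $\hat V$ and the fixed-point equations.

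\paragraph{A diverging number of classes.}
The fixed-$K$ theory rests on two reductions, and both fail when $K\ge p$. The first is that the labels depend on a low-dimensional projection of the covariates, on which one can condition. With many classes the signal may have rank $p$, and no independent Gaussian direction remains. The second is that a few $K\times K$ overlap matrices concentrate. With many classes the matrix $\hat B^T\hat B$ has rank at most $p$, while its mean may have rank $K-1$. It is therefore not evident that the fixed-$K$ equations mean anything in this regime.

The closest results with many classes concern linear associative memory, where each class is seen once and has a prescribed random embedding. \citet{GGM} predicted the storage capacity of that model. \citet{Bar} proved the prediction and derived exact asymptotics for a tail-averaged margin loss. We are not aware of exact asymptotics for the cross-entropy minimizer when $K$ is comparable to or larger than $p$.

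\paragraph{Notation.}
We write $[K]=\{1,\dots,K\}$, $e_k$ for the canonical basis vectors and $\one$ for the all-ones vector. The Euclidean and Frobenius norms are both $\|\cdot\|$, the operator norm is $\|\cdot\|_\op$, and the nuclear norm is $\|\cdot\|_*$. For a vector, matrix or tensor $T$, $|T|_1$ is the sum and $|T|_\infty$ the maximum of the absolute values of its entries. The Moore--Penrose inverse is $A^\dagger$. The quadratic Wasserstein distance between the law of a random vector $\zeta$ and a law $\mu$ is $\cW(\zeta,\mu)$. A linear operator $\mathcal A$ on $\R^{p\times K}$ has $p\times p$ blocks $\mathcal A_{kl}$, $k,l\in[K]$. To it we attach the $K\times K$ matrices
\[
\mathcal A[x]=(x^T\mathcal A_{kl}x)_{k,l}\quad(x\in\R^p),\qquad \Tr_p\mathcal A=(\Tr\mathcal A_{kl})_{k,l}.
\]

\subsection{Multinomial logistic regression}
We observe i.i.d.\ pairs $(x_i,y_i)\in\R^p\times[K]$, and $(x,y)$ denotes an independent copy. The cross-entropy loss is $\ell_y(u)=\log\sum_ke^{u_k}-u_y$. Its gradient is $\p(u)-e_y$, where $\p(u)$ is the softmax of $u$, and its Hessian is $H(\p(u))$, where $H(\p)=\diag(\p)-\p\p^T$. For $\lambda\ge0$ let
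\[
\hat B=\argmin_{B\in\R^{p\times K}}F(B),\qquad F(B)=\sum_{i=1}^n\ell_{y_i}(B^Tx_i)+\frac\lambda2\|B\|^2 .
\]
If $\lambda>0$ then $\hat B\one=0$. If $\lambda=0$ we impose this constraint and write $\hat B_0$ for the MLE. The test loss is $L(B)=\E\,\ell_y(B^Tx)$.

Put $\hat u_i=\hat B^Tx_i$, $\hat\p_i=\p(\hat u_i)$, $g_i=\hat\p_i-e_{y_i}$ and $H_i=H(\hat\p_i)$. The Hessian of $F$ at $\hat B$ is $\cH=\lambda I+\sum_iH_i\otimes x_ix_i^T$, and we set $\cG=\cH^\dagger$. The following $K\times K$ matrices are computable from the data:
\begin{equation}\label{eq:obs}
\hat R=\sum_{i=1}^ng_ig_i^T,\quad \hat V=\sum_{i=1}^n\bigl(H_i-H_i\,\cG[x_i]\,H_i\bigr),\quad \hat S=\Tr_p\cG,\quad \hat Q=\frac1p\hat S\hat R\hat S .
\end{equation}

\subsection{The fixed-point equations}
For a positive definite $S\in\R^{K\times K}$, let $g_y(u;S)$ be the unique solution $g$ of
\[
g=\nabla\ell_y(u-Sg).
\]
Equivalently, $v=u-Sg$ minimizes $\ell_y(v)+\frac12(v-u)^TS^{-1}(v-u)$. The Jacobian of $g_y$ in $u$ is
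\[
J_y(u;S)=J(H(\p(v)),S),\qquad\text{where } J(H,S)=(I+HS)^{-1}H.
\]
Given $B\in\R^{p\times K}$, $Q\succeq0$ and $S\succ0$, draw $z\sim N(0,Q)$ independently of $(x,y)$ and put
\[
u=B^Tx+z,\qquad g=g_y(u;S),\qquad R=n\E[gg^T],\qquad V=n\E[J_y(u;S)].
\]
The equations for $(B,Q,S)$ are
\begin{equation}\label{eq:system}
\lambda B+n\E[xg^T]=0,\qquad pQ=SRS,\qquad pS^{-1}=\lambda I_K+V .
\end{equation}
For fixed $K$ they are, up to notation, those of \citet{Lou} and \citet{AMS} for an isotropic design and a ridge penalty.

Our contribution has three parts. (i) We prove that \eqref{eq:system} describes the ridge estimator for any number of classes. (ii) We transfer this description to the MLE. (iii) We solve \eqref{eq:system} for many balanced classes, which gives confidence intervals for null and non-null coefficients alike.

\section{Main results: exact asymptotics and asymptotic normality for any $K$}
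We first describe the distribution of the data.

\begin{assumption}\label{as:data}
The label satisfies $\P(y=k)=\pi_k$. Given $y=k$, the covariate has density proportional to $\exp(-\|x\|^2/2-U_k(x))$, where $U_k$ is smooth and convex and $\|\nabla U_k\|\le\rho$.
\end{assumption}

This covers both standard models, with no restriction on the rank of the signal. In the \emph{logistic model}, $x\sim N(0,I_p)$ and $\P(y=k\mid x)=\p_k(B^{*T}x)$. There $U_k(x)=\ell_k(B^{*T}x)$ and $\rho=2\max_k\|B^*e_k\|$. In the \emph{Gaussian mixture} with means $\mu_k$, we have $U_k(x)=-\mu_k^Tx$ and $\rho=\max_k\|\mu_k\|$.

A covariance $\Sigma$ is handled by whitening. The MLE is equivariant under this change of variables, while for $\lambda>0$ the penalty acts on the whitened coefficients. The $j$-th original covariate corresponds to the unit vector $a_j=\Sigma^{-1/2}e_j/\sqrt{\Omega_{jj}}$, where $\Omega=\Sigma^{-1}$. The \emph{null directions} form the subspace $\cN=\{a:\ a^T\nabla U_k\equiv0\text{ for all }k\}$. It contains $a_j$ if covariate $j$ is null.

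\begin{assumption}\label{as:growth}
The dimension $p$ tends to infinity, $K\ge2$, and
\[
n=p^{1+o(1)}K,\qquad \lambda=p^{1+o(1)},\qquad \max\{\log K,\ \rho,\ K\max\nolimits_k\pi_k\}\le p^{o(1)}.
\]
\end{assumption}

Each class thus has about $p$ observations, and the penalty is on the scale of the Hessian. The signal strength $\rho^2$ may be any power of $\log K$ that is $p^{o(1)}$. In particular, for polynomial $K$ it may reach the scale $\log K$ at which accurate classification becomes possible.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:data} hold and let $\lambda>0$. The system \eqref{eq:system} has exactly one solution $(B_\circ,Q_\circ,S_\circ)$. Denote the associated quantities by $u_\circ,R_\circ,V_\circ$. If Assumption~\ref{as:growth} also holds, then for an absolute constant $c>0$ and all large $p$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is a deterministic matrix $M\succeq0$ with $\Tr M\le p^{1-c}$ such that, for every unit vector $a\in\R^p$,
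\begin{equation}\label{eq:normal}
\frac1K\,\cW^2\Bigl(\sqrt p\,(\hat B-B_\circ)^Ta,\ N(0,Q_\circ)\Bigr)\le a^TMa .
\end{equation}
If $a\in\cN$, then $B_\circ^Ta=0$ and the left-hand side is at most $\Tr M/\dim\cN$.
\item The observable matrices and the norm of $\hat B$ satisfy
\[
\E\left[\frac{\|\hat R-R_\circ\|_*+\|\hat V-V_\circ\|_*}{n}+\frac{\|\hat Q-Q_\circ\|_*+\bigl|\|\hat B\|^2-\|B_\circ\|^2-\Tr Q_\circ\bigr|}{K}\right]\le p^{-c}.
\]
\item If moreover $p/\lambda=o(\log p)$, then $\E\,|L(\hat B)-\E\,\ell_y(u_\circ)|\le p^{-c}$.
\end{enumerate}
\end{theorem}

The proof is in Supplementary Section~\ref{sec:proof-main}. Summing \eqref{eq:normal} over a basis shows that all but a vanishing fraction of the $pK$ coefficients, null or not, are approximately normal with the mean and variance given by \eqref{eq:system}. The same holds in the original coordinates if $\Sigma$ has bounded condition number, because $\|\sum_ja_ja_j^T\|_\op$ is at most that number. If $\dim\cN\ge p^{1-o(1)}$, the approximation holds for every null covariate. This is the case when $K\le p/2$ in either standard model, or when a positive fraction of the covariates is null.

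Part (ii) shows that $\hat Q$ estimates the covariance in \eqref{eq:normal}. It also identifies the matrix $\hat V$ of \eqref{eq:TB}: its limit is $pS_\circ^{-1}-\lambda I_K$. The covariance then takes the sandwich form $Q_\circ=p(\lambda I+V_\circ)^{-1}R_\circ(\lambda I+V_\circ)^{-1}$, in agreement with \eqref{eq:TB}.

\textbf{The maximum-likelihood estimate.} To remove the penalty we need the likelihood itself to be curved. We prove this for bounded signals.

\begin{assumption}\label{as:mle}
The data follow the logistic model with $B^*\one=0$. As $p\to\infty$, $\log K\le p^{o(1)}$, the quantities $\max_k\|B^*e_k\|$, $n/(pK)$ and $pK/n$ stay bounded, and $\limsup p/n<1$.
\end{assumption}

\begin{theorem}\label{thm:mle}
Let Assumption~\ref{as:mle} hold. Let $(B_\circ,Q_\circ,S_\circ)$ solve \eqref{eq:system} for any sequence $\lambda$ with $\lambda/p\to0$ and $p/\lambda=o(\log p)$. The following are equivalent.
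\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For some constant $\tau$, with probability tending to one the MLE exists and $\|\hat B_0\|^2\le\tau K$.
\item The sequence $(\|B_\circ\|^2+\Tr Q_\circ)/K$ is bounded.
\end{enumerate}
If they hold, then part \textup{(i)} of Theorem~\ref{thm:main} holds with $\Tr M=o(p)$ for $\hat B_0$, after modifying $\hat B_0$ on an event of vanishing probability. The errors in parts \textup{(ii)} and \textup{(iii)}, computed for the MLE, tend to zero in probability.
\end{theorem}

The proof is in Supplementary Section~\ref{sec:proof-mle}. For fixed $K$, condition (a) is the boundedness assumption of \citet{TB}.

\textbf{Many balanced classes.} For fixed $K$ the classical theory fails when $pK/n$ does not vanish. The next theorem shows that it is restored as $K\to\infty$, even if there are more coefficients than observations.

\begin{theorem}\label{thm:many}
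Let Assumption~\ref{as:mle} hold. Suppose that $K\to\infty$, $pK/n\to s\in(0,\infty)$ and $\sum_k|\pi_k-1/K|\to0$. Then the MLE exists with probability tending to one. After modifying it on an event of vanishing probability, there is $M\succeq0$ with $\Tr M=o(p)$ such that, for every unit vector $a$,
\begin{equation}\label{eq:classical}
\frac1K\,\cW^2\Bigl(\sqrt{n/K}\,(\hat B_0-B^*)^Ta,\ N(0,I_K)\Bigr)\le a^TMa .
\end{equation}
In particular, suppose that the original covariates are $N(0,\Sigma)$ with bounded condition number. Let $\beta^*=\Sigma^{-1/2}B^*$ and $\hat\beta=\Sigma^{-1/2}\hat B_0$ be the original coefficients and their MLE, and let $z_{\alpha/2}$ be the upper $\alpha/2$ normal quantile. Then
\[
\frac1{pK}\sum_{j=1}^p\sum_{k=1}^K\Bigl|\P\Bigl(|\hat\beta_{jk}-\beta^*_{jk}|\le z_{\alpha/2}\sqrt{K\Omega_{jj}/n}\Bigr)-(1-\alpha)\Bigr|\to0 .
\]
\end{theorem}

The proof is in Supplementary Section~\ref{sec:proof-many}. Up to a factor $1-1/K$, the variance $K\Omega_{jj}/n$ is the one given by the Fisher information at $\beta^*=0$. No correction for bias or variance is needed. If $\Omega_{jj}$ is unknown, the regression estimate in \citet{TB} can be substituted by Slutsky's theorem. The classes are exactly balanced if, for instance, $B^{*T}B^*$ is invariant under a transitive group of permutations.

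The explanation is that every fitted probability is of order $1/K$. An observation still moves its own logit by a constant amount, but this barely changes its residual. The mechanism is related to the limit found by \citet{Owen} for very imbalanced binary data in fixed dimension.

\section{Discussion and future work}
The equations \eqref{eq:system} survive the passage to many classes because the derivatives of the cross-entropy loss have bounded $|\cdot|_1$ norm, whatever $K$ is. Overlap matrices therefore need only concentrate entry by entry, which they do at rate $p^{-1/2}$. This gives an approximate solution of \eqref{eq:system}, and a coupling argument shows that approximate solutions are close to the exact one, with constants of order $p^{o(1)}$.

Several ingredients come from earlier work. The leave-one-out method is that of \citet{EK} and \citet{SC}, with remainders controlled by self-concordance as in \citet{Bach}. Gaussian comparison under entrywise closeness of covariances goes back to \citet{Cha} and \citet{CCK}. A fixed point for a cross-covariance appears in the analysis of approximate message passing \citep{BM,DM}, and convexity was used to solve fixed-point equations by \citet{KB} and \citet{AMS}. Removing one covariate from the residuals to obtain a conditionally Gaussian vector follows \citet{TB}.

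Four questions remain open. First, our bounds are averages over the classes, with an exponent $c$ that we have not optimized. They control every class only when $K$ is at most a small power of $p$, and they do not determine the top-one classification error, which a few classes can dominate. Second, Theorem~\ref{thm:mle} requires a bounded signal, so for strong signals only the penalized estimator is covered. Third, outside the setting of Theorem~\ref{thm:many}, intervals for non-null coefficients require an estimate of the bias $B_\circ-B^*$, which we do not provide. Fourth, it would be useful to allow heavy-tailed class frequencies and a ridge penalty that is not adapted to $\Sigma$.

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}
\begin{center}\Large Supplementary Material\end{center}

\section*{Organization of the proofs}
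\begin{center}\small
\begin{tabular}{lll}
\toprule
Result & Content & Relies on\\
\midrule
Theorem~\ref{thm:many} & many balanced classes & Theorem~\ref{thm:mle}, Lemma~\ref{lem:exist}\\
Theorem~\ref{thm:mle} & removal of the penalty & Theorem~\ref{thm:main}, Lemma~\ref{lem:curv}\\
Theorem~\ref{thm:main} & ridge estimator & Lemmas~\ref{lem:exist}--\ref{lem:approx}\\
Lemma~\ref{lem:stable} & stability of \eqref{eq:system} & Lemmas~\ref{lem:exist}, \ref{lem:dyson}\\
Lemma~\ref{lem:approx} & an approximate solution of \eqref{eq:system} & Lemmas~\ref{lem:exist}, \ref{lem:conc}, \ref{lem:dyson}, \ref{lem:deriv}--\ref{lem:gauss}\\
\bottomrule
\end{tabular}
\end{center}

\section{Conventions and standard facts}

\paragraph{Asymptotic notation.}
For deterministic quantities, $a\lesssim b$ means $a\le p^{o(1)}b$. We write $a\ll b$ if $a\le p^{-c}b$ for an absolute constant $c>0$ and all large $p$. For a random $\zeta$, as in \citet{EY}, $\zeta\prec b$ means that for each $\epsilon>0$ there is $c>0$ with $\P(|\zeta|>p^\epsilon b)\le\exp(-p^c)$ for large $p$. All bounds are uniform in the indices.

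Since $\log(npK)=p^{o(1)}$, the relation $\prec$ is preserved by maxima over $(npK)^{O(1)}$ terms. Every variable below has moments of each fixed order bounded by a power of $npK$. Events of probability $\exp(-p^c)$ are therefore negligible in expectations, and $\zeta\prec b$ gives $\E\zeta^2\lesssim b^2$ for the scales $b$ that occur.

\paragraph{The covariates.}
The law of $x$ given $y=k$ is $1$-strongly log-concave. So are products of such laws and their conditional laws along a line. They satisfy the Poincar\'e inequality $\operatorname{Var}f\le\E\|\nabla f\|^2$, and $\P(|f-\E f|>t)\le2e^{-t^2/2}$ for $1$-Lipschitz $f$ \citep{BGL}. By Lipschitz extension, $f-\E f\prec b$ if $f$ is $b$-Lipschitz on a set of probability $1-\exp(-p^c)$. Given $y=k$, integration by parts reads
\begin{equation}\label{eq:ibp}
\E[(x+\nabla U_k(x))f(x)]=\E[\nabla f(x)].
\end{equation}
Still given $y=k$, it follows that $\|\E x\|\le\rho$, $\E xx^T\preceq(1+\rho^2)I$, $\|x\|\prec\sqrt p$, $a^Tx\prec\|a\|$ and $|\E x^TAx-\Tr A|\lesssim\sqrt p\,\|A\|_\op$.

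We also use two known inequalities. If $\mu\propto e^{-t^2/2-U(t)}$ on $\R$, the Talagrand and logarithmic Sobolev inequalities for the Gaussian law give $\cW^2(\mu,N(0,1))\le\int(U')^2d\mu$ \citep{BGL}. For $Q,Q'\succeq0$, $\|Q^{1/2}-Q'^{1/2}\|^2\le\|Q-Q'\|_*$ \citep{PS}.

\paragraph{The labels.}
Let $n_k$ be the size of class $k$. By the Bernstein and bounded-differences inequalities, with probability $1-\exp(-p^c)$,
\begin{equation}\label{eq:labels}
n_k\le2n\pi_k+p\ \text{ for all }k,\qquad \textstyle\sum_k|n_k-n\pi_k|\le np^{-1/4}.
\end{equation}
In Sections~\ref{sec:proof-main} and~\ref{sec:estimator} we condition on labels satisfying \eqref{eq:labels}. The rows $x_i^T$ of the design matrix $X$ are then independent. The fresh pair $(x,y)$ keeps its population law.

\paragraph{The softmax.}
The number $w^TH(\p)w$ is the variance of $w_k$ when $k\sim\p$. Hence $0\preceq H(\p)\preceq\diag(\p)$, and
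\begin{equation}\label{eq:selfconc}
e^{-2\epsilon}H(\p(u))\preceq H(\p(u'))\preceq e^{2\epsilon}H(\p(u))\qquad\text{if }|u-u'|_\infty\le\epsilon .
\end{equation}
Also $|H(\p)|_1\le2$ and $\|H(\p)-H(\p')\|_*\le3|\p-\p'|_1$. For $g=\p-e_y$ we have $|g|_1\le2$, $\|g\|^2\le2$ and $gg^T\preceq2\diag(\p+e_y)$. Pinsker's inequality, applied in both directions, gives
\begin{equation}\label{eq:pinsker}
(\p(u)-\p(u'))^T(u-u')\ge|\p(u)-\p(u')|_1^2 .
\end{equation}
If $\one^Tv=0$, then $\sum_ke^{v_k}\ge K$. Since $e^t(1-t)\le1$, in this case
\begin{equation}\label{eq:mass}
\p_k(v)\le e^{v_k}/K,\qquad \p_k(v)\le\p_k(v)\,v_k+1/K .
\end{equation}

The matrix $J=J(H,S)$ is symmetric, with $0\preceq J\preceq H$, $J\preceq S^{-1}$ and $(I+HS)^{-1}=I-JS$. From $J=H-H(S^{-1}+H)^{-1}H$ we get $|J|_1\le2+4\|S\|_\op$. Finally,
\begin{equation}\label{eq:Jdiff}
\begin{aligned}
J(H,S)-J(H,S')&=J(H,S)\,(S'-S)\,J(H,S'),\\
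J(H,S)-J(H',S)&=(I+HS)^{-1}(H-H')(I+SH')^{-1}.
\end{aligned}
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
The proof rests on four lemmas. The first two concern the system and are proved in Section~\ref{sec:system}. The other two concern the estimator and are proved in Section~\ref{sec:estimator}.

\begin{lemma}\label{lem:exist}
The system \eqref{eq:system} has a solution. For any solution put $v=u-Sg$ and $\p=\p(v)$. Then $B\one=0$, $Q\one=0$, $\one^Tv=0$, $n\E[vg^T]=-\lambda(B^TB+Q)$, and
\[
n\E\p_k+\frac\lambda2\|Be_k\|^2\le\frac nK+\frac{(n\pi_k\rho)^2}{2\lambda}+\frac{2n\pi_kp}\lambda,\quad V\preceq n\diag(\E\p),\quad R\preceq2n\diag(\E\p+\pi).
\]
Under Assumption~\ref{as:growth}, it follows that $K\E\p_k$, $\|Be_k\|$ and the operator norms of $Q$, $S$, $S^{-1}$, $R/p$ and $V/p$ are all $\lesssim1$.
\end{lemma}

\begin{lemma}\label{lem:stable}
Let $(B_\circ,Q_\circ,S_\circ)$ solve \eqref{eq:system}. Let $(B,Q,S)$ satisfy $S\preceq(p/\lambda)I$, $\|Q\|_\op+\|S^{-1}\|_\op\lesssim1$ and, for some $\epsilon\le1$,
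\[
\bigl|\langle B-B_\circ,\lambda B+n\E[xg^T]\rangle\bigr|+\|pQ-SRS\|_*+\|pS^{-1}-\lambda I-V\|_*\le n\epsilon .
\]
Then $z$ and $z_\circ$ have a jointly Gaussian coupling, independent of $(x,y)$, such that
\[
\E|g-g_\circ|_1^2+\frac{\|B-B_\circ\|^2+\E\|z-z_\circ\|^2}K\lesssim\epsilon^{1/2},\qquad \frac{\|S-S_\circ\|^2}K\lesssim\epsilon^{1/4}.
\]
If $\epsilon=0$, the two triples coincide, and Assumption~\ref{as:growth} is not needed.
\end{lemma}

Put $\bar B=\E\hat B$, $W=\hat B-\bar B$ and $\bar Q=\E[W^TW]$. Let $G\in\R^{n\times K}$ have rows $g_i^T$. For a function $f$ of $X$ with values in a Euclidean space, $\|\nabla f\|$ is the Frobenius norm of its Jacobian.

\begin{lemma}\label{lem:conc}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item We have $\|\hat Be_k\|\prec1$, $\sum_i\hat\p_{ik}\prec p$, $\|G\|_\op^2\prec p$ and $\|\cH\|_\op\prec p$. The same holds if one observation is removed.
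\item For deterministic $A\in\R^{p\times K}$ and unit vectors $b,b'\in\R^K$,
\[
\langle A,W\rangle\prec p^{-1/2}\|A\|,\qquad b^T(W^TW-\bar Q)b'\prec p^{-1/2},\qquad\|\bar Q\|_\op\lesssim1 .
\]
Moreover $\|\hat B\|-\E\|\hat B\|\prec p^{-1/2}$ and $\E\|\nabla\hat B\|^2\lesssim K$.
\item Let $f=\sum_if_i(\hat\p_i)$, where the Jacobians of the maps $f_i$ have operator norm $\lesssim1$ on the simplex. Then $\E\|f-\E f\|^2\le\E\|\nabla f\|^2\lesssim n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:approx}
There is a deterministic $\bar S$ such that $(\bar B,\bar Q,\bar S)$ satisfies the hypotheses of Lemma~\ref{lem:stable} with $\epsilon\ll1$. Denoting the associated quantities by $\bar u,\bar g,\bar R,\bar V$,
\[
\E\|\hat S-\bar S\|^2\ll K,\quad \E\|\hat R-\bar R\|_*+\E\|p\hat S^{-1}-\lambda I-\hat V\|_*\ll n,\quad \E|L(\hat B)-\E\ell_y(\bar u)|\ll1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
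Existence and uniqueness follow from Lemmas~\ref{lem:exist} and~\ref{lem:stable}. Lemmas~\ref{lem:stable} and~\ref{lem:approx} give
\begin{equation}\label{eq:close}
\E|\bar g-g_\circ|_1^2\ll1,\qquad\|\bar B-B_\circ\|^2+\E\|\bar z-z_\circ\|^2+\|\bar S-S_\circ\|^2\ll K .
\end{equation}
We prove the three claims conditionally on the labels.

\emph{Part (ii).} By \eqref{eq:close} and Cauchy--Schwarz, $\|\bar R-R_\circ\|_*\ll n$ and $\|\bar Q-Q_\circ\|_*\ll K$. With Lemma~\ref{lem:approx}, this gives $\E\|\hat R-R_\circ\|_*\ll n$ and $\E\|\hat S-S_\circ\|_*\ll K$. Since $\hat S\preceq(p/\lambda)I$ and $\|R_\circ\|_\op\lesssim p$, we obtain
\begin{equation}\label{eq:Qhat}
\E\|\hat Q-Q_\circ\|_*+\E\|\bar S\hat R\bar S/p-Q_\circ\|_*\ll K .
\end{equation}
Next, $\|\hat S^{-1}\|_\op\le\|\cH\|_\op/p\prec1$, so $\E\|p\hat S^{-1}-pS_\circ^{-1}\|_*\ll n$. By Lemma~\ref{lem:approx} and the last equation in \eqref{eq:system}, $\E\|\hat V-V_\circ\|_*\ll n$. The claim on the norm follows from $\E\|\hat B\|^2=\|\bar B\|^2+\Tr\bar Q$, from \eqref{eq:close} and from Lemma~\ref{lem:conc}(b).

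\emph{Part (iii).} Let $d=\bar u-u_\circ$ and $\sigma_k^2=\|(\bar B-B_\circ)e_k\|^2+\E(\bar z_k-z_{\circ k})^2$. Then $d_k\prec\sigma_k+1/p$, $\sigma_k\lesssim1$ and $\sum_k\sigma_k\ll K$. Let $\p_\circ=g_\circ+e_y$. The shifts $\bar S\bar g$ and $S_\circ g_\circ$ have entries at most $\sqrt2p/\lambda$ in absolute value, so they change each softmax probability by a factor at most $e^{3p/\lambda}=p^{o(1)}$. By convexity of $\ell_y$,
\begin{align*}
|\ell_y(\bar u)-\ell_y(u_\circ)|&\le\sum_k\bigl(\p_k(\bar u)+\p_k(u_\circ)+I\{y=k\}\bigr)|d_k|\\
&\lesssim\sum_k\bigl(|\bar g_k-g_{\circ k}|+\p_{\circ k}+I\{y=k\}\bigr)|d_k| .
\end{align*}
Since $\E\p_{\circ k}+\pi_k\lesssim1/K$, the expectation is $\lesssim\E|\bar g-g_\circ|_1+K^{-1}\sum_k\sigma_k+1/p\ll1$. Lemma~\ref{lem:approx} completes the proof.

\emph{Part (i).} Say that a function of the unit vector $a$ has \emph{trace at most $t$} if it is bounded above by a quadratic form of trace at most $t$. A constant $t$ has trace $pt$. If $q_1,q_2$ are nonnegative quadratic forms, then $\sqrt{q_1q_2}\le(\theta q_1+q_2/\theta)/2$ for every $\theta>0$, so $\sqrt{q_1q_2}$ has trace at most $\sqrt{\Tr q_1\Tr q_2}$.

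Fix $a$ and let $X^a=X(I-aa^T)$. Given $X^a$, the variables $t_i=a^Tx_i$ are independent. Write $\partial_i=\partial/\partial t_i$, $\omega_i=a^T\nabla U_{y_i}(x_i)$ and $\nu_i=t_i+\omega_i$. Then $\E[\nu_if\mid X^a]=\E[\partial_if\mid X^a]$. Let $\gamma_i$ be the increasing function of $t_i$ that is standard normal given $X^a$. The vector $\gamma$ is $N(0,I_n)$ and independent of $X^a$, and $\E[(t_i-\gamma_i)^2\mid X^a]\le\E[\omega_i^2\mid X^a]$. Let $G^a=\E[G\mid X^a]$, with rows $(g_i^a)^T$, and put
\[
w=W^Ta,\qquad\xi=(G^a)^T\gamma .
\]
Given $X^a$, the variables $\gamma_i-\nu_i$ are independent and centered. Together with the conditional Poincar\'e inequality, this gives
\[
\E\|(G^a)^T(\gamma-\nu)\|^2\le8\sum_i\E\omega_i^2,\qquad\E\|G-G^a\|^2\le\sum_i\E\|\partial_iG\|^2 .
\]
Both right-hand sides are quadratic forms in $a$ with trace $\lesssim n$, the second by Lemma~\ref{lem:conc}(c). The forms $\E\|w\|^2$ and $\sum_i\E\|\partial_i\hat B\|^2$ have trace $\lesssim K$ by Lemma~\ref{lem:conc}(b).

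In $\E[w^T\bar S\xi]$ we replace $\gamma$ by $\nu$, integrate by parts, and replace $g_i^a$ by $g_i$. By Cauchy--Schwarz and the bounds just listed,
\[
\E[w^T\bar S\xi]=q(a)+r(a),\qquad q(a)=\sum_i\E[(\partial_iw)^T\bar Sg_i],
\]
where $|r|$ has trace $\lesssim\sqrt{nK}\ll n$. The function $q$ is a quadratic form, and we now compute its trace. Differentiating the equation $\lambda\hat B+X^TG=0$ gives
\[
\frac{\partial\hat B}{\partial x_{ij}}=-\cG\bigl(e_jg_i^T+x_i(H_i\hat B^Te_j)^T\bigr).
\]
Hence, for any $b\in\R^K$,
\[
\sum_j\Bigl\langle e_jb^T,\frac{\partial\hat B}{\partial x_{ij}}\Bigr\rangle=-b^T\hat Sg_i-\sum_k\bigl\langle(\hat BH_ie_k)b^T,\cG(x_ie_k^T)\bigr\rangle .
\]
The last sum is at most $|H_i|_1\max_l\|\hat Be_l\|\,\|b\|\,\|x_i\|/\lambda$ in absolute value. Take $b=\bar Sg_i$, so that this bound is $\prec p^{-1/2}$. Since $\E\|G(\hat S-\bar S)\|^2\ll n$, we find $\bigl|\Tr q+\E\|G\bar S\|^2\bigr|\ll n$.

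By Jensen's inequality, $\E\|\bar S\xi\|^2=\E\|G^a\bar S\|^2\le\E\|G\bar S\|^2$. Expanding the square, $p^{-1}\E\|pw+\bar S\xi\|^2$ therefore has trace at most
\[
p\Tr\bar Q+\E\|G\bar S\|^2+2\Tr q+O(np^{-c})=p\Tr\bar Q-\E\Tr(\bar S\hat R\bar S)+O(np^{-c}).
\]
This is $\ll pK$ by \eqref{eq:close} and \eqref{eq:Qhat}.

Given $X^a$, the vector $-\bar S\xi/\sqrt p$ is $N(0,Q^a)$ with $Q^a=\bar S(G^a)^TG^a\bar S/p$. By the Powers--St{\o}rmer inequality,
\[
\cW^2\bigl(-\bar S\xi/\sqrt p,N(0,Q_\circ)\bigr)\le\E\|Q^a-Q_\circ\|_*\lesssim\frac{\sqrt n}p\bigl(\E\|G-G^a\|^2\bigr)^{1/2}+\E\|\bar S\hat R\bar S/p-Q_\circ\|_* .
\]
The first term has trace $\lesssim n/\sqrt p$, and the second has trace $\ll pK$. The form $p\|(\bar B-B_\circ)^Ta\|^2$ also has trace $\ll pK$. The triangle inequality now gives \eqref{eq:normal} conditionally on the labels. The matrix $M$ is positive semi-definite because it dominates a nonnegative function.

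We remove the conditioning by averaging, using that $\cW^2$ is convex under mixtures. Labels violating \eqref{eq:labels} contribute negligibly to (i)--(iii), since $\lambda\|\hat B\|^2\le2F(0)=2n\log K$ always.

Finally, orthogonal maps that fix $\cN^\perp$ pointwise preserve the law of $(x,y)$. By uniqueness they fix $B_\circ$, so $B_\circ^Ta=0$ on $\cN$. They also show that the left-hand side of \eqref{eq:normal} is constant on the unit sphere of $\cN$. Averaging over an orthonormal basis of $\cN$ gives the last claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:mle}}\label{sec:proof-mle}
In this section $C$ and $c$ depend only on the bounds in Assumption~\ref{as:mle} and on $\tau$. By \eqref{eq:mass}, $\pi_k\le C/K$, so Theorem~\ref{thm:main} applies. Let $\hat B_t$ be the minimizer with penalty $t>0$, let $\cE=\{B:B\one=0\}$, and put $m_k=\sum_{i:y_i=k}x_i$.

\begin{lemma}\label{lem:curv}
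On an event of probability tending to one, the following holds for all $t>0$. If $\|\hat B_t\|^2\le\tau K$, then $\max_k\|\hat B_te_k\|\le C$, and the Hessian of the unpenalized loss at $\hat B_t$ is at least $cp$ on $\cE$.
\end{lemma}

\begin{proof}
For suitable constants $\alpha_0\in(0,1/20)$ and $K_0$, the following hold with probability tending to one.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $\max_k\|m_k\|\le Cn/K$ and $\|X\|_\op\le3\sqrt n$.
\item $\sum_{i\in I}x_ix_i^T\succeq cnI_p$ for all $I\subset[n]$ with $|I|\ge(1-\alpha_0)n$.
\item If $K\ge K_0$, every unit vector $a$ has $a^Tx_i\ge1$ for at least $n/10$ indices $i$.
\end{enumerate}
The bound on $m_k$ follows from \eqref{eq:labels} and \eqref{eq:mk} below. The singular values of an $m\times p$ standard Gaussian matrix lie within $\sqrt p+t$ of $\sqrt m$ with probability at least $1-2e^{-t^2/2}$ \citep{DS}. This gives the rest of (1) and, by a union bound over $I$ with $\alpha_0$ small, also (2). For (3), note that $\P(a^Tx\ge1)>0.15$. The expected uniform deviation of empirical frequencies of half-spaces is at most $C\sqrt{p/n}\le C/\sqrt K$ \citep[Chapter~8]{Ver}, and this deviation concentrates around its mean.

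Write $b_k=\hat B_te_k$ and $Z_i=K^{-1}\sum_ke^{\hat u_{ik}}\ge1$. Comparing the objective at $\hat B_t$ and at $0$ gives $\sum_i\log Z_i\le\sum_kb_k^Tm_k\le Cn$. So $Z_i\le C$ outside a set of $\alpha_0n/3$ indices.

If $K<K_0$, the columns are trivially bounded. Otherwise, the optimality condition for column $k$ gives $\sum_i\hat\p_{ik}\hat u_{ik}\le b_k^Tm_k\le C\|b_k\|n/K$. Each term on the left is at least $-1/K$ by \eqref{eq:mass}. By (3), at least $n/20$ of the terms are at least $c\|b_k\|e^{\|b_k\|}/K$. Hence $\|b_k\|\le C$.

Now $\|Xb_k\|^2\le Cn$, so $\hat u_{ik}\ge-C$ outside a set of $\alpha_0n/3$ indices. For each pair $(k,l)$ we thus have $\min(\hat\p_{ik},\hat\p_{il})\ge c/K$ for at least $(1-\alpha_0)n$ indices. Let $D\in\cE$ have columns $d_k$. By (2), the Hessian form at $D$ is
\[
\frac12\sum_{k,l}\sum_i\hat\p_{ik}\hat\p_{il}\bigl((d_k-d_l)^Tx_i\bigr)^2\ge\frac{cn}{2K^2}\sum_{k,l}\|d_k-d_l\|^2=\frac{cn}K\|D\|^2 .\qedhere
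\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mle}]
By Theorem~\ref{thm:main}(ii), condition (b) holds if and only if, for some $\tau$, $\|\hat B_\lambda\|^2\le\tau K$ with probability tending to one. If the MLE exists, then $\|\hat B_\lambda\|\le\|\hat B_0\|$. So (a) implies (b).

Conversely, suppose $\|\hat B_\lambda\|^2\le\tau K$ and apply Lemma~\ref{lem:curv} with $4\tau$. The derivative of $\hat B_t$ in $t$ is minus the inverse Hessian applied to $\hat B_t\in\cE$. Its norm is at most $C\sqrt K/p$ as long as $\|\hat B_t\|^2\le4\tau K$. Since $\lambda/p\to0$, the path stays in this ball for all $t\in(0,\lambda]$. As $t\downarrow0$ it converges to a stationary point of the likelihood, which is the unique MLE in $\cE$. Thus (a) holds, the conclusions of Lemma~\ref{lem:curv} hold at $\hat B_0$, and
\begin{equation}\label{eq:path}
\|\hat B_0-\hat B_\lambda\|\le C\sqrt K\,\lambda/p=o(\sqrt K).
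\end{equation}

Replace $\hat B_0$ by $\hat B_\lambda$ outside the event just described. The form $p\,\E\|(\hat B_0-\hat B_\lambda)^Ta\|^2$ has trace $o(pK)$, so (i) transfers to $\hat B_0$. The claim on $\|\hat B\|^2$ transfers as well. On the convex set of $B\in\cE$ with bounded columns, \eqref{eq:mass} shows that each column of $\nabla L(B)$ has norm at most $C/K$. So $L$ is $C/\sqrt K$-Lipschitz there, and (iii) transfers.

It remains to compare the observable matrices. Primes refer to the penalty $\lambda$, and operators are restricted to $\cE$. This restriction changes none of $\hat R,\hat V,\hat Q$. By \eqref{eq:pinsker} and \eqref{eq:path},
\[
\sum_i|\hat\p_i-\hat\p_i'|_1^2\le-\lambda\langle\hat B_\lambda,\hat B_\lambda-\hat B_0\rangle=o(n).
\]
Hence $\|\hat R-\hat R'\|_*$ and $\sum_i\|H_i-H_i'\|_*$ are $o(n)$. With probability tending to one, $\max_i\|x_i\|^2\le2p$, and then $\|\cH-\cH'\|_*=o(pn)$. Since $\|\cG\|_\op+\|\cG'\|_\op\le C/p$, we get $\|\hat S-\hat S'\|_*\le\|\cG-\cG'\|_*=o(K)$. By \eqref{eq:mass}, $\sum_i\hat\p_{ik}\le n/K+b_k^Tm_k\le Cp$, so $\|\hat R\|_\op\le Cp$. Therefore $\|\hat Q-\hat Q'\|_*=o(K)$.

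In $\hat V-\hat V'$, the terms with a factor $H_i-H_i'$ have total nuclear norm $o(n)$, because $\|\cG[x_i]\|_\op+\|\cG'[x_i]\|_\op\le C$. What remains is $-\sum_iH_i(\cG-\cG')[x_i]H_i'$. Write $\cG-\cG'=\cG(\cH'-\cH)\cG'$, and let $(\delta_m,\Psi_m)$ be the eigenvalues and orthonormal eigenvectors of $\cH'-\cH$. By Cauchy--Schwarz and $H_i^2\preceq H_i$, the nuclear norm of this last sum is at most
\[
\sum_m|\delta_m|\sum_i\|H_i(\cG\Psi_m)^Tx_i\|\,\|H_i'(\cG'\Psi_m)^Tx_i\|\le\sum_m|\delta_m|\langle\Psi_m,\cG\Psi_m\rangle^{1/2}\langle\Psi_m,\cG'\Psi_m\rangle^{1/2},
\]
which is at most $C\|\cH-\cH'\|_*/p=o(n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}\label{sec:proof-many}
We drop the subscript $\circ$. Stack the unknowns as $\Theta=\binom{B}{Q^{1/2}}$, and let $\Theta^*=\binom{B^*}{\sqrt sI_K}$ and $D=\Theta-\Theta^*$, with columns $D_k$. We show that $\|D\|^2=o(K)$ for some sequence $\lambda$ allowed in Theorem~\ref{thm:mle}.

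\emph{Step 1: a fixed penalty level.} Let $\lambda=\kappa p$ with $\kappa\in(0,1)$ fixed. In Steps 1 and 2, the $O(\cdot)$ and $o(\cdot)$ terms may depend on $\kappa$, but $C$ does not. The explicit bounds of Lemma~\ref{lem:exist} show that $\|Be_k\|$ and the operator norms of $Q,S,V/p$ are $O(1)$. By \eqref{eq:mass}, the vector $\p=\p(v)$ satisfies $\E\|\p\|^2=O(1/K)$. Since $g=\p-e_y$ and the classes are balanced, $\|R-(n/K)I\|_*=o(n)$. The equation $pQ=SRS$ and the Powers--St{\o}rmer inequality then give
\begin{equation}\label{eq:QS}
\|\sqrt s\,Q^{1/2}-S\|^2=o(K).
\end{equation}

Write $z=Q^{1/2}\gamma$ with $\gamma\sim N(0,I_K)$. Put $u'=B^{*T}x+\sqrt s\gamma$, $\p'=\p(u')$ and $\q=\p(B^{*T}x)$. Let $\tilde\q_k=\q_k\exp(\sqrt s\gamma_k-s/2)$, so that $\p'=\tilde\q/\one^T\tilde\q$. Then
\begin{equation}\label{eq:lln}
\E|\p'-\tilde\q|_1^2=\E(1-\one^T\tilde\q)^2\le C\E\|\q\|^2\le C/K .
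\end{equation}

\emph{Step 2: a monotonicity inequality.} We evaluate
\[
\E(\p-\p')^T(v-u')=\E g^T(v-u')-\E(\p'-e_y)^T(v-u').
\]
Lemma~\ref{lem:exist} gives $n\E g^Tv=-\lambda\|\Theta\|^2$. By \eqref{eq:system} and Gaussian integration by parts, $n\E g^Tu'=-\lambda\langle B,B^*\rangle+\sqrt s\Tr(VQ^{1/2})$. By \eqref{eq:QS} and $VS=pI-\lambda S$,
\[
\sqrt s\Tr(VQ^{1/2})=pK-\lambda\sqrt s\Tr Q^{1/2}+o(n).
\]
Therefore
\[
\E g^T(v-u')=-\frac{\kappa s}K\langle\Theta,D\rangle-s+o(1).
\]

For the second term, write $v-u'=(B-B^*)^Tx+(Q^{1/2}-\sqrt sI)\gamma-Sg$. The first two summands have $|\cdot|_\infty$ norm $O(\sqrt{\log K})$ in $L^2$. By \eqref{eq:lln} we may replace $\p'$ by $\tilde\q$ when pairing with them. The first summand then contributes $0$, because $\E[\tilde\q\mid x]=\q=\E[e_y\mid x]$. The second contributes
\[
\sum_k\pi_k\sqrt s\,(Q^{1/2}-\sqrt sI)_{kk}=\sqrt s\Tr Q^{1/2}/K-s+o(1).
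\]
Since $\E\|\p\|+\E\|\p'\|\to0$, the third contributes $-\E S_{yy}+o(1)=-\Tr S/K+o(1)$. By \eqref{eq:QS}, the total is $\E(\p'-e_y)^T(v-u')=-s+o(1)$.

We subtract the two terms, apply \eqref{eq:pinsker}, and use that the columns of $\Theta^*$ are bounded:
\begin{equation}\label{eq:mono}
\E|\p-\p'|_1^2+\frac{\kappa s}K\|D\|^2\le-\frac{\kappa s}K\langle\Theta^*,D\rangle+o(1)\le\frac{C\kappa}K\sum_k\|D_k\|+o(1).
\end{equation}

\emph{Step 3: a vanishing penalty level.} By a diagonal argument, let $\kappa\to0$ so slowly that the remainder in \eqref{eq:mono} is $o(\kappa)$, $1/\kappa=o(\log p)$ and $\kappa^2K\to\infty$. Then \eqref{eq:mono} gives $\|D\|^2\le CK$ and $\E|\p-\p'|_1^2\to0$.

Let $k,l$ be independent and uniform on $[K]$. The variable $K\p'_k$ is bounded away from zero in probability, and
\[
\E\bigl[K\p_k'\,|\p_k/\p_k'-1|\bigr]=\E|\p-\p'|_1\to0.
\]
So $\p_k/\p'_k\to1$ in probability, and likewise for $l$. Taking logarithms, $(v-u')_k-(v-u')_l\to0$ in probability. Also $\E(Sg)_k^2\le2/(\kappa^2K)\to0$. Hence $(D_k-D_l)^T\binom x\gamma\to0$ in probability.

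Given $k$ and $l$, this variable is $N(0,\|D_k-D_l\|^2)$. So $\|D_k-D_l\|\to0$ in probability, and also in mean because its second moment is bounded. The mean of $D_l$ is $-\Theta^*\one/K$, which has norm $\sqrt{s/K}\to0$. Thus $K^{-1}\sum_k\|D_k\|\to0$, and \eqref{eq:mono} gives $\|D\|^2=o(K)$.

\emph{Step 4: conclusion.} Condition (b) of Theorem~\ref{thm:mle} holds, so the MLE exists with probability tending to one and satisfies \eqref{eq:normal} with $\Tr M=o(p)$. Since $\|D\|^2=o(K)$, we may replace $(B_\circ,Q_\circ)$ by $(B^*,sI_K)$ there. As $p/s\sim n/K$, this proves \eqref{eq:classical}.

For the intervals, sum \eqref{eq:classical} over $a=a_j$. The sum of the right-hand sides is $o(p)$. The squared distance $\cW^2$ between two laws on $\R^K$ is at least the sum of the squared distances between their marginals. So the average over $(j,k)$ of
\[
\cW^2\bigl((\hat\beta_{jk}-\beta^*_{jk})\big/\sqrt{K\Omega_{jj}/n},\ N(0,1)\bigr)
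\]
tends to zero, which implies the claim.\qed

\section{Preliminary results on the fixed-point equations}\label{sec:system}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Consider the compact convex set of pairs $(Q,S)$ with $Q\succeq0$, $\Tr Q\le2np/\lambda^2$ and $\frac p{\lambda+n}I\preceq S\preceq\frac p\lambda I$. The function $g_y(\cdot;S)$ is the gradient of a convex Moreau envelope. So for each pair, the first equation in \eqref{eq:system} is the optimality condition of a strongly convex problem, and its solution $B$ is continuous in $(Q,S)$. The map $(Q,S)\mapsto(SRS/p,\ p(\lambda I+V)^{-1})$ is continuous and preserves the set. Brouwer's theorem gives a solution.

For any solution, $\one^Tg=0$ and $V\one=0$. Hence $S\one=(p/\lambda)\one$, $B\one=0$, $Q\one=0$ and $\one^Tv=0$. Gaussian integration by parts gives $n\E[zg^T]=QV$, and \eqref{eq:system} gives $SR=pQS^{-1}=Q(\lambda I+V)$. Therefore
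\[
n\E[vg^T]=-\lambda B^TB+QV-SR=-\lambda(B^TB+Q).
\]
The $k$-th diagonal entry of this identity and \eqref{eq:mass} yield
\[
n\E\p_k+\lambda\|Be_k\|^2\le\frac nK+n\pi_k\E[v_k\mid y=k]\le\frac nK+n\pi_k\Bigl(\rho\|Be_k\|+\frac{2p}\lambda\Bigr).
\]
Young's inequality gives the stated bound. The bounds on $V$ and $R$ follow from $J\preceq\diag(\p)$ and $gg^T\preceq2\diag(\p+e_y)$. Those on $S$, $S^{-1}$ and $Q$ then follow from \eqref{eq:system}.
\end{proof}

The next lemma isolates the last equation of \eqref{eq:system}. We will apply it both to a population law and to an empirical law.

\begin{lemma}\label{lem:dyson}
Let $H\succeq0$ be a bounded random matrix and put $E(S)=pS^{-1}-\lambda I-n\E J(H,S)$. If $0\prec S,S'\preceq(p/\lambda)I$ in the matrix order and $\|S'^{-1}\|_\op\lesssim1$, then
\[
\|S-S'\|^2\lesssim p^{-1}\bigl(\|E(S)\|_*+\|E(S')\|_*\bigr).
\]
\end{lemma}

\begin{proof}
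Let $D=S'-S$, $J=J(H,S)$ and $J'=J(H,S')$. By \eqref{eq:Jdiff}, $E(S)-E(S')=pS^{-1}DS'^{-1}-n\E[JDJ']$. Since $DJD\succeq0$ and $J'\preceq S'^{-1}$,
\[
\Tr\bigl[D(E(S)-E(S'))\bigr]\ge\Tr\bigl[D(pS^{-1}-n\E J)DS'^{-1}\bigr]=\lambda\Tr[D^2S'^{-1}]+\Tr[DE(S)DS'^{-1}].
\]
The first term on the right is at least $(\lambda^2/p)\|D\|^2$, and $\|D\|_\op\le p/\lambda$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $\tilde Q=SRS/p$, so that $\|\tilde Q^{1/2}-Q^{1/2}\|^2\le\|\tilde Q-Q\|_*\lesssim K\epsilon$. For a $K\times K$ matrix $O$ with $\|O\|_\op\le1$, let $\gamma,\gamma_\circ$ be jointly Gaussian standard vectors with $\E[\gamma\gamma_\circ^T]=O$. Set $z=Q^{1/2}\gamma$, $z_\circ=Q_\circ^{1/2}\gamma_\circ$ and
\[
C=\E[zz_\circ^T]=Q^{1/2}OQ_\circ^{1/2},\qquad\tilde C=\frac np\,\E[(Sg)(S_\circ g_\circ)^T].
\]
The block matrix with diagonal blocks $\tilde Q,Q_\circ$ and off-diagonal block $\tilde C$ is a matrix of second moments. Hence $\tilde C=\tilde Q^{1/2}O'Q_\circ^{1/2}$, where $O'=(\tilde Q^{1/2})^\dagger\tilde C(Q_\circ^{1/2})^\dagger$ has operator norm at most $1$. Neither $\tilde Q$ nor $Q_\circ$ depends on $O$, so the map $O\mapsto O'$ is continuous. We choose $O$ to be a fixed point, by Brouwer's theorem. Then
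\[
\|C-\tilde C\|_*\le\|Q^{1/2}-\tilde Q^{1/2}\|\,\|Q_\circ^{1/2}\|\lesssim K\sqrt\epsilon .
\]

With this coupling, the hypothesis, Gaussian integration by parts and the definitions of $\tilde Q,\tilde C$ give, in turn,
\begin{align*}
n\E(g-g_\circ)^T(B-B_\circ)^Tx&\le-\lambda\|B-B_\circ\|^2+n\epsilon,\\
n\E(g-g_\circ)^T(z-z_\circ)&=\Tr V(Q-C)+\Tr V_\circ(Q_\circ-C),\\
n\E(g-g_\circ)^T(Sg-S_\circ g_\circ)&=p\Tr S^{-1}(\tilde Q-\tilde C)+p\Tr S_\circ^{-1}(Q_\circ-\tilde C).
\end{align*}
Replacing $(\tilde Q,\tilde C)$ by $(Q,C)$ in the third line costs $\lesssim n\sqrt\epsilon$. Replacing $V$ by $pS^{-1}-\lambda I$ in the second costs $\lesssim n\epsilon$, because $\|Q-C\|_\op\lesssim1$. After these replacements, the second line minus the third equals $-\lambda\Tr(Q+Q_\circ-2C)=-\lambda\E\|z-z_\circ\|^2$.

The first line plus the second minus the third is $n\E(g-g_\circ)^T(v-v_\circ)$. By \eqref{eq:pinsker} this is at least $n\E|g-g_\circ|_1^2$. We conclude that
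\[
n\E|g-g_\circ|_1^2+\lambda\|B-B_\circ\|^2+\lambda\E\|z-z_\circ\|^2\lesssim n\sqrt\epsilon .
\]

Finally, apply Lemma~\ref{lem:dyson} with $H=H(\p(v_\circ))$. We have $E(S_\circ)=0$, and \eqref{eq:Jdiff} gives $\|E(S)\|_*\lesssim n\epsilon+n\E|g-g_\circ|_1\lesssim n\epsilon^{1/4}$. This proves the bound on $S-S_\circ$. If $\epsilon=0$, every error term above vanishes exactly, whatever the parameters.
\end{proof}

\section{Preliminary results on the estimator}\label{sec:estimator}

\subsection{A priori bounds and concentration}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
(a) Let $m_k=\sum_{i:y_i=k}x_i$ and $b_k=\hat Be_k$. By concentration, with probability at least $1-Ke^{-p}$,
\begin{equation}\label{eq:mk}
\|m_k\|\le n_k\rho+3\sqrt{n_kp}\qquad\text{for all }k .
\end{equation}
Let $\cC$ be the convex set of designs satisfying \eqref{eq:mk}. The optimality condition for column $k$ is $\lambda b_k+\sum_i\hat\p_{ik}x_i=m_k$. We take its inner product with $b_k$ and use \eqref{eq:mass}:
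\[
\sum_i\hat\p_{ik}+\frac\lambda2\|b_k\|^2\le\frac nK+\frac{\|m_k\|^2}{2\lambda}.
\]
On $\cC$ we thus have $\|b_k\|\lesssim1$ and $\sum_i\hat\p_{ik}\lesssim p$. Since $G^TG\preceq2\sum_i\diag(\hat\p_i+e_{y_i})$, also $\|G\|_\op^2\lesssim p$ there.

The operator $\cH-\lambda I$ is dominated by the block-diagonal operator with blocks $\sum_i\hat\p_{ik}x_ix_i^T$. For $|I|\le p$ and a unit vector $a$, the function $(\sum_{i\in I}(a^Tx_i)^2)^{1/2}$ is $1$-Lipschitz with mean $\lesssim\sqrt p$. A union bound over $I$ and over a net of the sphere gives $\max_{|I|\le p}\|\sum_{i\in I}x_ix_i^T\|_\op\prec p$. The weights $\hat\p_{ik}$ lie in $[0,1]$ and have sum $\prec p$, so $\|\cH\|_\op\prec p$. The same proof applies with one observation removed.

(b) For a perturbation $dX$ of the design,
\[
\cH(d\hat B)=-dX^TG-\sum_ix_i(H_i\hat B^Tdx_i)^T .
\]
We pair this equation with $d\hat B$ and apply Cauchy--Schwarz. Since $\hat BH_i\hat B^T\preceq\max_k\|b_k\|^2I$,
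\[
\langle d\hat B,\cH\,d\hat B\rangle^{1/2}\le\bigl(\lambda^{-1/2}\|G\|_\op+\max\nolimits_k\|b_k\|\bigr)\|dX\| .
\]
As $d\hat u_i=(d\hat B)^Tx_i+\hat B^Tdx_i$, it follows that on $\cC$,
\begin{equation}\label{eq:lip}
\|d\hat B\|^2\lesssim p^{-1}\|dX\|^2,\qquad\sum_id\hat u_i^TH_i\,d\hat u_i\lesssim\|dX\|^2 .
\end{equation}
Outside $\cC$ these bounds hold with a factor polynomial in $npK$, because $\|G\|^2\le2n$ and $\lambda\|\hat B\|^2\le2n\log K$.

Since $\cC$ is convex, $\hat B$ is $p^{-1/2+o(1)}$-Lipschitz on it. This gives the concentration of $\langle A,\hat B\rangle$, of $\|\hat B\|$ and of $\|Wb\|$. Summing the variances of the $p$ entries of $Wb$ gives $b^T\bar Qb=\E\|Wb\|^2\lesssim1$. Hence $\|Wb\|^2-b^T\bar Qb\prec p^{-1/2}$, and polarization handles $b\ne b'$. The Jacobian of $\hat B$ has rank at most $pK$, so $\E\|\nabla\hat B\|^2\lesssim K$.

(c) Since $d\hat\p_i=H_id\hat u_i$, the Jacobian of $f$ is the composition of $dX\mapsto(H_i^{1/2}d\hat u_i)_i$ with $(\eta_i)_i\mapsto\sum_i\nabla f_i\,H_i^{1/2}\eta_i$. By \eqref{eq:lip}, the first map has operator norm $\lesssim1$ on $\cC$. The second has squared Frobenius norm $\lesssim\sum_i\Tr H_i\le n$. The Poincar\'e inequality completes the proof.
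\end{proof}

\subsection{Leave-one-out expansion and Gaussian comparison}

\begin{lemma}\label{lem:deriv}
If $\|S\|_\op\lesssim1$, then $|\nabla^mg_y(u;S)|_1\lesssim1$ for $m=1,2,3$, uniformly in $u$ and $y$.
\end{lemma}

\begin{proof}
The case $m=1$ is the bound on $|J|_1$. For $m\ge2$, the tensor $\nabla^m\ell_y$ is a cumulant tensor of a random basis vector. All moment tensors of such a vector have $|\cdot|_1$ norm one, so $|\nabla^m\ell_y|_1\le C_m$.

Let $N=I-JS$. It satisfies $|Nw|_1\le(1+\|S\|_\op|J|_1)|w|_1$. We have $dv=N^Tdu$ and, by \eqref{eq:Jdiff}, $dJ=N\,dH\,N^T$. So $\nabla^2g$ is the tensor $\nabla^3\ell_y(v)$ with $N$ applied to each of its three indices, and $|\nabla^2g|_1\lesssim1$. One more derivative gives $\nabla^4\ell_y(v)$ with $N$ applied to each index, plus three terms in which one factor $N$ is replaced by $-(\nabla^2g)S$. Each of these four terms has $|\cdot|_1$ norm $\lesssim1$.
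\end{proof}

Let $F_{-i}$, $\hat B_{-i}$, $\cH_{-i}$ and $\cG_{-i}$ be the objective, the minimizer, the Hessian and the inverse Hessian computed without observation $i$. They are independent of $x_i$. Also put $\cH^{(i)}=\cH-H_i\otimes x_ix_i^T$ and $S_i=(\cH^{(i)})^{-1}[x_i]$.

\begin{lemma}\label{lem:loo}
The quantities $\|\hat B-\hat B_{-i}\|$, $\|(\hat B-\hat B_{-i})^Tx_i+\hat Sg_i\|$ and $\max_k\|(S_i-\hat S)e_k\|$ are all $\prec p^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\Delta=-\cG_{-i}(x_ig_i^T)$. Then $\|\Delta\|\prec p^{-1/2}$ and $\nabla F_{-i}(\hat B)=-x_ig_i^T=\cH_{-i}\Delta$. For $l\ne i$, the number $x_l^T(\cG_{-i})_{kk'}x_i$ is a linear form in $x_i$ with independent coefficients of norm at most $\|x_l\|/\lambda$. Since $|g_i|_1\le2$, we get $\max_{l\ne i}|\Delta^Tx_l|_\infty\prec p^{-1/2}$. By \eqref{eq:selfconc},
\[
\|\nabla F_{-i}(\hat B_{-i}+\Delta)-\cH_{-i}\Delta\|\prec p^{-1/2}\cdot p\cdot p^{-1/2}=1 .
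\]
Strong convexity then gives $\|\hat B-\hat B_{-i}-\Delta\|\prec1/p$. This proves the first claim, and also
\begin{equation}\label{eq:loo}
\|(\hat B-\hat B_{-i})^Tx_i+\cG_{-i}[x_i]g_i\|\prec p^{-1/2},\qquad\max_{l\ne i}|(\hat B-\hat B_{-i})^Tx_l|_\infty\prec p^{-1/2}.
\end{equation}

By the second bound and \eqref{eq:selfconc}, $\|\cH^{(i)}-\cH_{-i}\|_\op\prec p^{1/2}$. So the inverses of these two operators differ by $\prec p^{-3/2}$ in operator norm. Moreover $\|(\cH^{(i)})^{-1}-\cG\|_*\le\|x_i\|^2/\lambda^2\prec1/p$. Hence
\[
\|S_i-\cG_{-i}[x_i]\|_\op+\|\hat S-\Tr_p\cG_{-i}\|_\op\prec p^{-1/2}.
\]
In view of \eqref{eq:loo} and $|g_i|_1\le2$, it remains to show that $\|\phi(x_i)\|\prec p^{-1/2}$, where $\phi(x)=(\cG_{-i}[x]-\Tr_p\cG_{-i})e_k$.

Condition on the other observations. For a unit vector $b$, $b^T\phi(x)=x^TAx-\Tr A$ with $\|A\|_\op\le1/\lambda$. So $\|\E\phi(x_i)\|\lesssim p^{-1/2}$, and $\phi$ is $p^{-1/2+o(1)}$-Lipschitz on the ball of radius $2\sqrt p$. By the Poincar\'e inequality,
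\[
\E\|\phi(x_i)-\E\phi(x_i)\|^2\lesssim\sum_l\|(\cG_{-i})_{lk}\|^2\le p/\lambda^2 .
\]
Thus $\E\|\phi(x_i)\|\lesssim p^{-1/2}$, and concentration of $\|\phi(x_i)\|$ finishes the proof.
\end{proof}

By the first claim of Lemma~\ref{lem:loo}, the bounds on $\langle A,W\rangle$ and on $W^TW-\bar Q$ in Lemma~\ref{lem:conc}(b) also hold for $W_i=\hat B_{-i}-\bar B$. The next lemma needs only these entrywise bounds, which is why $K$ may exceed $p$.

\begin{lemma}\label{lem:gauss}
Let $B'$ be $\hat B$ or $\hat B_{-i}$. Let $x$ be drawn from class $k$ and let $z\sim N(0,\bar Q)$, with $B',x,z$ independent. Let $A\in\R^{p\times K}$ be deterministic with columns of norm $\lesssim1$. Suppose that $\psi(h,u)$ satisfies
\[
|\nabla_u\psi|_1+|\nabla_u^2\psi|_1+|\nabla_h\nabla_u\psi|_1\lesssim1+|h|_\infty.
\]
Then
\[
\E\,\bigl|\E[\psi(A^Tx,B'^Tx)\mid B']-\E\,\psi(A^Tx,\bar B^Tx+z)\bigr|\lesssim p^{-1/2}.
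\]
\end{lemma}

\begin{proof}
Let $W'=B'-\bar B$ and
\[
\varphi(t)=\E\bigl[\psi(A^Tx,\ \bar B^Tx+\sqrt t\,W'^Tx+\sqrt{1-t}\,z)\bigm|B'\bigr].
\]
Integrating by parts in $x$ with \eqref{eq:ibp}, and in $z$, we find
\begin{align*}
\varphi'(t)={}&\frac1{2\sqrt t}\,\E\bigl[\langle A^TW',\nabla_h\nabla_u\psi\rangle+\langle\bar B^TW',\nabla_u^2\psi\rangle-\langle W'^T\nabla U_k(x),\nabla_u\psi\rangle\bigm|B'\bigr]\\
&+\frac12\,\E\bigl[\langle W'^TW'-\bar Q,\nabla_u^2\psi\rangle\bigm|B'\bigr].
\end{align*}
By Lemma~\ref{lem:conc}(b), the first argument of each inner product has $|\cdot|_\infty$ norm $\prec p^{-1/2}$. For $W'^T\nabla U_k(x)$ this uses the independence of $x$ and $W'$. The second arguments have $|\cdot|_1$ norm $\prec1$. Integration over $t\in(0,1)$ gives the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:approx}}
\emph{Step 1: the matrix $\bar S$.} By Brouwer's theorem there is a deterministic $\bar S$ with
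\begin{equation}\label{eq:Sbar}
p\bar S^{-1}=\lambda I+\sum_i\E J(H_i,\bar S).
\end{equation}
It satisfies $\bar S\preceq(p/\lambda)I$, and $\|\bar S^{-1}\|_\op\lesssim1$ by Lemma~\ref{lem:conc}(a).

The Woodbury identity gives $\cG[x_i]=(S_i^{-1}+H_i)^{-1}$. Hence the $i$-th summand of $\hat V$ is $V_i=J(H_i,S_i)$, and $\cG[x_i]H_i=S_iV_i$. Applying $\Tr_p$ to $\cG\cH=I$ yields
\[
pI=\lambda\hat S+\sum_iS_iV_i .
\]
By Lemma~\ref{lem:loo},
\[
\|(S_i-\hat S)V_i\|_*\le|V_i|_1\max_k\|(S_i-\hat S)e_k\|\prec p^{-1/2}.
\]
By \eqref{eq:Jdiff}, also $\|V_i-J(H_i,\hat S)\|_*\prec p^{-1/2}$. Since $\|\hat S^{-1}\|_\op\prec1$, it follows that
\[
\|p\hat S^{-1}-\lambda I-\hat V\|_*+\Bigl\|\hat V-\sum_iJ(H_i,\hat S)\Bigr\|_*\prec np^{-1/2}.
\]

Apply Lemma~\ref{lem:dyson} to the empirical law of $H_1,\dots,H_n$. The last display gives $\|E(\hat S)\|_*\prec np^{-1/2}$. By \eqref{eq:Sbar}, \eqref{eq:Jdiff} and Lemma~\ref{lem:conc}(c), $\E\|E(\bar S)\|_*\lesssim\sqrt{Kn}$. Therefore
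\[
\E\|\hat S-\bar S\|^2\lesssim Kp^{-1/2}.
\]

\emph{Step 2: the fitted logits.} Put $u_i=\hat B_{-i}^Tx_i$ and $r_i=\hat u_i-u_i+\bar Sg_i$. Then, exactly,
\[
g_i=g_{y_i}(u_i+r_i;\bar S),\qquad J(H_i,\bar S)=J_{y_i}(u_i+r_i;\bar S).
\]
By Lemma~\ref{lem:loo} and Step 1,
\[
\sum_i\E\|r_i\|^2\lesssim n/p+\E\bigl[\|G\|_\op^2\|\hat S-\bar S\|^2\bigr]\lesssim np^{-1/2}.
\]
Let $A$ and $\psi_1,\dots,\psi_K$ be as in Lemma~\ref{lem:gauss}, with $|\psi_k|\lesssim1+|h|_\infty$. We remove $r_i$, apply Lemma~\ref{lem:gauss}, and use \eqref{eq:labels} to pass to the population class frequencies. This gives
\begin{equation}\label{eq:transfer}
\Bigl|\sum_i\E\,\psi_{y_i}(A^Tx_i,u_i+r_i)-n\E\,\psi_y(A^Tx,\bar u)\Bigr|\ll n,
\end{equation}
and the same bound holds with $r_i$ replaced by $0$.

\emph{Step 3: the first and third equations.} Let $T$ be deterministic with $\|T\|_\op\le1$. By Lemma~\ref{lem:deriv}, \eqref{eq:transfer} applies to the three functions
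\[
h^Tg_y(u;\bar S),\qquad\langle T,J_y(u;\bar S)\rangle,\qquad g_y(u;\bar S)^TT\,g_y(u;\bar S).
\]
In the first we take $A=\bar B-B_\circ$, whose columns have norm $\lesssim1$, and we use $\lambda\bar B=-\sum_i\E[x_ig_i^T]$. In the second we use \eqref{eq:Sbar}. Taking the supremum over $T$, we obtain
\begin{equation}\label{eq:two}
\bigl|\langle\bar B-B_\circ,\lambda\bar B+n\E[x\bar g^T]\rangle\bigr|+\|p\bar S^{-1}-\lambda I-\bar V\|_*+\|\E\hat R-\bar R\|_*\ll n .
\end{equation}
Lemma~\ref{lem:conc}(c) gives $\E\|\hat R-\E\hat R\|_*\lesssim\sqrt{Kn}$, so $\E\|\hat R-\bar R\|_*\ll n$.

\emph{Step 4: the second equation.} Multiply $\lambda\hat B=-\sum_ix_ig_i^T$ on the left by $W^T$ and take expectations. Since $W^Tx_i=W_i^Tx_i-\bar Sg_i+r_i$,
\begin{equation}\label{eq:Qeq}
\lambda\langle T,\bar Q\rangle=-\sum_i\E\bigl[(T^TW_i^Tx_i)^Tg_i\bigr]+\langle T,\bar S\,\E\hat R\rangle-\sum_i\E[r_i^TTg_i].
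\end{equation}
The last sum is $\ll n$ in absolute value. The columns of $W_iT$ are independent of $x_i$ and have norm $\prec1$, so $|T^TW_i^Tx_i|_\infty\prec1$. Also $|g_i-g_{y_i}(u_i;\bar S)|_1\lesssim\|r_i\|$. We may therefore replace $g_i$ by $g_{y_i}(u_i;\bar S)$ in the first sum at a cost $\ll n$.

Now \eqref{eq:ibp}, applied in $x_i$, turns the $i$-th term of that sum into
\[
\E\bigl\langle T^TW_i^T\hat B_{-i},J_{y_i}(u_i;\bar S)\bigr\rangle-\E\bigl[(T^TW_i^T\nabla U_{y_i}(x_i))^Tg_{y_i}(u_i;\bar S)\bigr].
\]
By Lemma~\ref{lem:conc}(b), the entries of $T^T(W_i^T\hat B_{-i}-\bar Q)$ and of $T^TW_i^T\nabla U_{y_i}(x_i)$ are $\prec p^{-1/2}$. Since $|T^T\bar Q|_\infty\lesssim1$, \eqref{eq:transfer} shows that the first sum in \eqref{eq:Qeq} equals $\langle T^T\bar Q,\bar V\rangle=\langle T,\bar Q\bar V\rangle$ up to an error $\ll n$. Taking the supremum over $T$ and using \eqref{eq:two},
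\[
\|\bar Q(\lambda I+\bar V)-\bar S\bar R\|_*\ll n .
\]
By \eqref{eq:two} again, we may replace $\lambda I+\bar V$ by $p\bar S^{-1}$. Multiplying on the right by $\bar S$ gives $\|p\bar Q-\bar S\bar R\bar S\|_*\ll n$. All hypotheses of Lemma~\ref{lem:stable} now hold with $\epsilon\ll1$.

Finally, Lemma~\ref{lem:gauss} with $B'=\hat B$ and $\psi=\ell_k$, averaged over $k$ with weights $\pi_k$, gives $\E|L(\hat B)-\E\ell_y(\bar u)|\ll1$.\qed

\end{document}
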